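\documentclass[aps,pre,twocolumn,a4paper]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\tr}[1]{\mathrm{tr}\left\{#1\right\}}
\newcommand{\Sig}{\langle\Sigma\rangle}
\newcommand{\td}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title{Kubo--Mori length and optimal bounds on entropy production far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the entropy produced when a quantum system is driven out of a thermal state. We bound it from below, arbitrarily far from equilibrium, by a function of the Kubo--Mori distance $\Lambda$ between the final state and the corresponding equilibrium state. This distance is never smaller than the Bures angle and can exceed it by any factor. The bound is attained for every initial Hamiltonian and every accessible value of $\Lambda$, is exact in linear response, and holds for no larger distance. We also find the exact minimum of the entropy production at given length for processes made of $N$ quenches. It implies $\Sig\geq 2\Lambda^2/(N+1+\frac13\ln N)$ for every $N$ and in every dimension. A spin in a rotated field serves as an example.
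\end{abstract}

\maketitle

The second law fixes the sign of the mean entropy production, $\Sig\geq0$, but says nothing about its size. Geometry supplies a quantitative statement. Close to equilibrium, dissipation is governed by the square of a thermodynamic length \cite{sal83}. A process made of $N\gg1$ small quenches, each followed by thermalization, produces at best the entropy $2\Lambda^2/N$, where $\Lambda$ is the distance between its end points \cite{nul85,dio00}. For quantum systems the relevant metric is that of Kubo and Mori, which is the Hessian of the relative entropy \cite{pet94,sca19,dio25}. These results rest on second order expansions. They do not constrain a single strong drive, or a process with few steps.

Deffner and Lutz obtained a geometric bound for unitary driving of any strength by using the Bures angle $\mc L=\arccos\sqrt F$, with $F$ the fidelity between the actual and the equilibrium state \cite{def10,def13}. Their sharpest result is $\Sig\geq s(2\mc L/\pi)\geq(8/\pi^2)\mc L^2$, where $s$ is the optimal function in Pinsker's inequality \cite{aud05}. Stronger estimates are available in quantum information theory. The relative entropy of $\rho$ and $\sigma$ is at least $-\ln F$, and even at least $-2\ln\tr{\sqrt\rho\sqrt\sigma}$, which is a function of the Wigner--Yanase angle \cite{aud14,car14}. All these bounds miss the linear response value by at least a factor of two, and by an unbounded factor for coherent driving at low temperature. The Kubo--Mori norm at a fixed state has been compared with the relative entropy \cite{gao22}, but it does not define a distance, and the constants degenerate far from equilibrium. The Kubo--Mori geodesic distance has no known closed form \cite{jen04}. For finite $N$, optimal classical protocols are characterized by implicit equations, and their cost has been related to the length as $N\to\infty$ \cite{pav16,ans26}.

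In this paper we show that the Kubo--Mori distance itself bounds the entropy production at any distance from equilibrium, and we determine the optimal form of the bound. We first estimate this distance from above by a ratio of partition functions. We then derive the Clausius inequalities \eqref{main}, \eqref{simple} and \eqref{main0}, which strictly improve on the Bures and Wigner--Yanase bounds. An inequality for three states, Eq.~\eqref{three}, next gives the exact minimum \eqref{mainN} for any number of steps. We close with an example and a comparison with the Bures angle and the trace distance. The longer proofs are in the Appendices.

\section{Kubo--Mori angle between mixed quantum states}
\label{sec1}

Let $\mc M$ be the set of full rank density operators on a Hilbert space of dimension $2\leq n<\infty$ (for $n=\infty$ see Appendix~\ref{appC}). The derivative of the logarithm at $\rho>0$ is the self-adjoint map $J_\rho Y=\int_0^\infty\td z\,(\rho+z)^{-1}Y(\rho+z)^{-1}$. It satisfies $J_\rho\rho=1$, and its inverse is $J_\rho^{-1}K=\int_0^1\td z\,\rho^zK\rho^{1-z}$. The Kubo--Mori norm of a Hermitian operator $Y$ is given by
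\begin{equation}
\|Y\|_\rho^2=\tr{YJ_\rho Y}=\sum_{i,j}\frac{\ln p_i-\ln p_j}{p_i-p_j}\,|Y_{ij}|^2,
\end{equation}
in a basis where $\rho$ is diagonal with eigenvalues $p_i$. We call the geodesic distance
\begin{equation}
\Lambda(\rho,\sigma)=\inf\frac12\int\td t\,\|\dot\rho_t\|_{\rho_t}
\end{equation}
the Kubo--Mori angle. The infimum is over smooth paths in $\mc M$ from $\rho$ to $\sigma$. For neighboring states, $\Lambda(\rho,\rho+Y)\simeq\|Y\|_\rho/2$, and the relative entropy $S(\rho\|\sigma)=\tr{\rho\ln\rho-\rho\ln\sigma}$ behaves as
\begin{equation}
\label{local}
S(\rho\|\sigma)=2\Lambda^2(\rho,\sigma)\,[1+o(1)].
\end{equation}

We rely on two theorems of matrix analysis. The first is Lieb's triple matrix inequality, $\tr{e^{\ln A-\ln B+\ln C}}\leq\tr{AJ_BC}$ for $A,B,C>0$ (Ref.~\cite{lie73}, Theorem 7). For two states it gives
\begin{equation}
\label{lieb}
\tr{e^{2\ln\rho-\ln\sigma}}-1\leq\tr{\rho J_\sigma(\rho-\sigma)}=\|\rho-\sigma\|_\sigma^2 .
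\end{equation}
The second is Stahl's theorem, formerly the Bessis--Moussa--Villani conjecture \cite{sta13}. For $\rho\in\mc M$ and Hermitian $K$ there is a classical random variable $X$, with values between the extreme eigenvalues of $K$, such that
\begin{equation}
\label{stahl}
\tr{e^{\ln\rho+\alpha K}}=\E\,e^{\alpha X}\quad\text{for all real }\alpha.
\end{equation}
Differentiation at $\alpha=0$ gives $\E X=\tr{\rho K}$ and $\E X^2=\tr{KJ_\rho^{-1}K}$. Representations of this kind were recently used to carry scalar inequalities over to quantum divergences \cite{sch26,rey26}.

Upper bounds on $\Lambda$ will come from following a relaxation flow, an idea we take from Otto and Villani's proof of transport inequalities \cite{ott00}. Fix $\omega\in\mc M$. Let $R:\mc M\to\mc M$ and $\vartheta:\mc M\to[0,\pi/2)$ be continuous, with $\vartheta$ continuously differentiable where it is positive. Let $g$ be a positive continuous function on $(0,\pi/2)$, and put $\chi=\|R(\sigma)-\sigma\|_\sigma$. Suppose that
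\begin{enumerate}
\item[(i)] $\vartheta(\sigma_j)\to0$ implies $\sigma_j\to\omega$;
\item[(ii)] where $\vartheta>0$, the derivative of $\vartheta$ in the direction $R(\sigma)-\sigma$ equals $-\chi^2/[2g(\vartheta)]$;
\item[(iii)] where $\vartheta>0$, we have $\chi\geq g(\vartheta)$.
\end{enumerate}
Then, for all $\sigma\in\mc M$,
\begin{equation}
\label{descent}
\Lambda(\omega,\sigma)\leq\vartheta(\sigma).
\end{equation}
To see this, solve $\dot\sigma_t=R(\sigma_t)-\sigma_t$ with initial value $\sigma$. A solution exists by Peano's theorem. It obeys $\sigma_t\geq e^{-t}\sigma$, so it stays in $\mc M$ and continues for all times. As long as $\vartheta>0$, conditions (ii) and (iii) give $-\dot\vartheta\geq\frac12\|\dot\sigma_t\|_{\sigma_t}\geq\frac12g(\vartheta)$. Hence $\vartheta$ tends to zero, in finite or infinite time, along a path of length at most $\vartheta(\sigma)$. By (i) this path ends at $\omega$.

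We first apply Eq.~\eqref{descent} to the log-Euclidean overlap
\begin{equation}
f(\omega,\sigma)=\tr{e^{(\ln\omega+\ln\sigma)/2}}.
\end{equation}
Choose $\vartheta=\arccos f$, $R(\sigma)=e^{(\ln\omega+\ln\sigma)/2}/f$ and $g=\tan$. The Golden--Thompson inequality gives $0<f\leq\tr{\sqrt\omega\sqrt\sigma}\leq1$, which implies (i). The derivative of $f$ in the direction $R-\sigma$ is $\frac12f\,\tr{RJ_\sigma(R-\sigma)}=\frac12f\chi^2$, which is (ii). Finally, $2\ln R-\ln\sigma=\ln\omega-2\ln f$, so that Eq.~\eqref{lieb} yields $\chi^2\geq f^{-2}-1=\tan^2\vartheta$. We conclude that $\Lambda\leq\arccos f$.

A lower bound is known \cite{gib03,jen04}. The logarithmic mean of $p_i$ and $p_j$ is at most $(\sqrt{p_i}+\sqrt{p_j})^2/4$. The Hilbert--Schmidt speed of the unit vector $\sqrt{\rho_t}$ is therefore at most $\frac12\|\dot\rho_t\|_{\rho_t}$. Since $\sqrt F=\tr{|\sqrt\rho\sqrt\sigma|}$, we arrive at
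\begin{equation}
\label{sandwich}
\mc L\leq\arccos\tr{\sqrt\rho\sqrt\sigma}\leq\Lambda\leq\arccos f<\frac\pi2 .
\end{equation}
For commuting states all four angles coincide. For the Gibbs states of $H_0$ and $H_1$, the overlap is $f=Z_{1/2}/\sqrt{Z_0Z_1}$, with $Z_{1/2}$ the partition function of $(H_0+H_1)/2$. The upper bound in Eq.~\eqref{sandwich} sharpens Jen\v cov\'a's bound $\arccos\tr{\rho\#\sigma}$ \cite{jen04}, where $\#$ is the matrix geometric mean, because $\tr{\rho\#\sigma}\leq f$ \cite{hia93}.

\section{Kubo--Mori length and optimal Clausius inequality}
\label{sec2}

We adopt the setting of Ref.~\cite{def13}. The system starts in the Gibbs state $\rho_0$ of $H_0$ at inverse temperature $\beta$, and evolves with the unitary $U_t$ generated by $H_t$, $0\leq t\leq\tau$. We write $\rho=U_\tau\rho_0U_\tau^\dagger$ for the final state and $\sigma$ for the Gibbs state of $H_\tau$, and assume $\rho\neq\sigma$. The entropy production is
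\begin{equation}
\Sig=\beta(\langle W\rangle-\Delta F)=S(\rho\|\sigma),
\end{equation}
with $\langle W\rangle$ the mean work and $\Delta F$ the free energy difference.

Let $c>0$ be the largest eigenvalue of $\ln\sigma-\ln\rho$. In terms of $\hat W=U_\tau^\dagger H_\tau U_\tau-H_0=\int\td t\,U_t^\dagger\dot H_tU_t$, we have $\ln\sigma-\ln\rho=\beta U_\tau(\Delta F-\hat W)U_\tau^\dagger$. Thus $c/\beta$ is the amount by which the lowest eigenvalue of $\hat W$ falls below $\Delta F$. Because $\Delta F\leq\langle W\rangle$, the operator norm of $\dot H_t$ gives the estimate $c\leq2\beta\int\td t\,\|\dot H_t\|$, whatever the dimension.

Our bounds involve the relative entropy of a two-level system, written as a function of angles,
\begin{equation}
\Gamma(a,b)=\sin^2\!a\,\ln\frac{\sin^2a}{\sin^2b}+\cos^2\!a\,\ln\frac{\cos^2a}{\cos^2b}.
\end{equation}
It is continuous on $0\leq a\leq b<\pi/2$, where it decreases with $a$ and increases with $b$. Integrating $\partial_b\Gamma$, we find
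\begin{equation}
\label{integral}
\Gamma(\theta,\theta+L)=2\!\int_0^L\!\td z\left[\frac{\sin\theta}{\sin(\theta+z)}+\frac{\cos\theta}{\cos(\theta+z)}\right]\sin z.
\end{equation}
The bracket equals $2\cos z-2\sin z\cot(2\theta+2z)$. Hence $\Gamma(\theta,\theta+L)$ is strictly increasing in $\theta$ for $L>0$, starting from $\Gamma(0,L)=-2\ln\cos L$.

We apply Eq.~\eqref{stahl} to the state $\sigma$ with $K=\ln\rho-\ln\sigma$, and set $x=e^{X/2}$ and $\phi(x)=2x^2\ln x$. The values at $\alpha=1$ and $\alpha=1/2$, and the derivative at $\alpha=1$, give
\begin{equation}
\label{moments}
\E x^2=1,\qquad\E x=f,\qquad\E\phi(x)=\Sig .
\end{equation}
Moreover $x\geq e^{-c/2}$. As $f<1$, the variable $x$ is not constant, and so $e^{-c/2}<f$.

Take any angle with $0<L\leq\arccos f$. By Eq.~\eqref{sandwich}, both $L=\Lambda$ and $L=\mc L$ are allowed. The ratio $\sin\theta/\sin(\theta+L)$ increases from $0$ to $\cos L$ on $[0,\pi/2-L]$. It therefore equals $e^{-c/2}$ at a unique interior point $\theta_c$, given by
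\begin{equation}
\tan\theta_c=\frac{\sin L}{e^{c/2}-\cos L}.
\end{equation}
We compare $x$ with the variable $y$ that takes the values
\begin{equation}
y_0=\frac{\sin\theta_c}{\sin(\theta_c+L)},\qquad y_1=\frac{\cos\theta_c}{\cos(\theta_c+L)}
\end{equation}
with probabilities $\sin^2(\theta_c+L)$ and $\cos^2(\theta_c+L)$. It has $\E y^2=1$, $\E y=\cos L$ and $\E\phi(y)=\Gamma(\theta_c,\theta_c+L)$.

The comparison is a standard moment argument; for related classical bounds with a bounded likelihood ratio see Ref.~\cite{sas16}. Let $q(x)=q_2x^2+q_1x+q_0$ agree with $\phi$ at $y_0$ and be tangent to it at $y_1>y_0$. The interpolation error is $\phi(x)-q(x)=\frac16\phi'''(\xi)(x-y_0)(x-y_1)^2$ for some $\xi>0$. Since $\phi'''(\xi)=4/\xi$, it is nonnegative for $x\geq y_0=e^{-c/2}$. Furthermore, the function
\begin{equation}
\frac{\phi'(x)-q'(x)}{x}=4\ln x+2-2q_2-\frac{q_1}{x}
\end{equation}
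vanishes at $y_1$ and, by Rolle's theorem, at a point between $y_0$ and $y_1$. It would be strictly increasing if $q_1\geq0$, so $q_1<0$. Using $f\leq\cos L$, we obtain
\begin{equation}
\E\phi(x)\geq q_2+q_1f+q_0\geq q_2+q_1\cos L+q_0=\E\phi(y).
\end{equation}
This proves the generalized Clausius inequality
\begin{equation}
\label{main}
\Sig\geq\Gamma(\theta_c,\theta_c+L),\qquad 0<L\leq\arccos f,
\end{equation}
which holds in particular for the thermodynamic length $L=\Lambda(\rho,\sigma)$.

A simpler form follows from Eq.~\eqref{integral}. For $\theta=\theta_c$ the two terms in the bracket are at least $e^{-c/2}$ and $1/\cos z$. With $\tan z\geq z$ and $\tan z+\sin z\geq2z$, we get
\begin{equation}
\label{simple}
\begin{split}
\Sig&\geq-2\ln\cos\Lambda+2e^{-c/2}(1-\cos\Lambda)\\
&\geq\left(1+e^{-c/2}\right)\Lambda^2 .
\end{split}
\end{equation}
In particular, $\Sig\geq-2\ln\cos\Lambda$ needs no information on the drive. As $\rho\to\sigma$ we have $c\to0$, and Eq.~\eqref{simple} reproduces the exact behavior \eqref{local}, including the contribution of coherences.

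The parameter $c$ can be traded for a property of the initial equilibrium. Let $\sin^2\theta_0$ be the smallest eigenvalue of $\rho_0$, and hence of $\rho$, and let $\mc L\leq L\leq\arccos f$. Denote by $m<1$ the largest number with $\rho\geq m\sigma$. Operator monotonicity of the logarithm gives $e^{-c}\geq m$. Choose a unit vector $v$ in the kernel of $\rho-m\sigma$, and write $\langle v|\rho|v\rangle=\sin^2a$ and $\langle v|\sigma|v\rangle=\sin^2(a+z)$. Then $\sqrt m=\sin a/\sin(a+z)$ and $a\geq\theta_0$. Also $0<z\leq\mc L$, because a measurement cannot increase the Bures angle. From $\sin\theta_0\leq\sqrt m\leq e^{-c/2}<\cos L$ we see that $\theta_0+L<\pi/2$. Consequently,
\begin{equation}
e^{c/2}\leq\cos z+\cot a\,\sin z\leq\frac{\sin(\theta_0+L)}{\sin\theta_0},
\end{equation}
which means $\theta_c\geq\theta_0$. Equation~\eqref{main} now implies
\begin{equation}
\label{main0}
\Sig\geq\Gamma(\theta_0,\theta_0+\Lambda)\geq\Gamma(\theta_0,\theta_0+\mc L).
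\end{equation}

The functions in these bounds cannot be increased. Given any $H_0$, shift the energy of one of its highest eigenvectors, and call $\gamma_b$ the Gibbs state in which that vector has population $\sin^2b$. These states commute, $\gamma_{\theta_0}=\rho_0$, and
\begin{equation}
\label{family}
S(\gamma_a\|\gamma_b)=\Gamma(a,b),\qquad\Lambda=\mc L=|a-b| .
\end{equation}
The quench from $\gamma_{\theta_0}$ to $\gamma_{\theta_0+L}$ gives equality in Eq.~\eqref{main0} for each $L<\pi/2-\theta_0$, that is, for each accessible length. \emph{For every $H_0$ and $\beta$, the minimum of $\Sig$ over all drives that end at Kubo--Mori angle $L$, or at Bures angle $L$, is therefore $\Gamma(\theta_0,\theta_0+L)$.} Likewise, the quench from $\gamma_{\theta_c}$ to $\gamma_{\theta_c+L}$ gives equality in Eq.~\eqref{main} for each admissible pair $(c,L)$.

The distance cannot be increased either. Suppose that a distance $\Delta$ on $\mc M$ obeys $S\geq(1+e^{-c/2})\Delta^2$ for all pairs of states. Cut a smooth path into small pieces, apply this inequality and Eq.~\eqref{local} to each piece, and add the results with the triangle inequality. In the limit, $\Delta$ is at most the length of the path, so $\Delta\leq\Lambda$. \emph{The Kubo--Mori angle is thus the largest distance for which Eq.~\eqref{main} or \eqref{simple} holds.}

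\section{Processes with a finite number of steps}
\label{sec3}

Let the Hamiltonian now be changed in $N$ sudden quenches, each followed by thermalization. The system visits Gibbs states $\sigma_0,\dots,\sigma_N$, which need not commute, and produces the entropy \cite{nul85,dio25,ans26}
\begin{equation}
\Sig_N=\sum_{k=1}^NS(\sigma_{k-1}\|\sigma_k).
\end{equation}
We write $\Lambda=\Lambda(\sigma_0,\sigma_N)>0$ and let $\sin^2\theta_0$ be the smallest eigenvalue of $\sigma_0$. Applying $S\geq\Lambda^2$ to each step gives only $\Sig_N\geq\Lambda^2/N$, half of the asymptotic value.

To obtain the exact result, we measure all states from a common reference point. In Appendix~\ref{appB} we prove that, for any $\omega,\rho,\sigma\in\mc M$ with $\Lambda(\omega,\rho)\leq\Lambda(\omega,\sigma)$,
\begin{equation}
\label{three}
S(\rho\|\sigma)\geq\Gamma\big(\Lambda(\omega,\rho),\Lambda(\omega,\sigma)\big).
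\end{equation}
In words, for a step that leads away from $\omega$, the number $\cos^2\Lambda(\omega,\cdot)$ obeys the data processing inequality as if it were the probability of a measurement outcome. In Appendix~\ref{appA} we show that the reference point can be placed behind the initial state: for each $0<\theta<\theta_0$ there is an $\omega\in\mc M$ with
\begin{equation}
\label{prolong}
\Lambda(\omega,\sigma_0)=\theta,\qquad\Lambda(\omega,\sigma_N)=\theta+\Lambda .
\end{equation}

For this $\omega$, put $a_k=\Lambda(\omega,\sigma_k)$ and $b_k=\min\{a_N,\max_{j\leq k}a_j\}$. The sequence $b_k$ is nondecreasing and runs from $\theta$ to $\theta+\Lambda$. If $b_k>b_{k-1}$, then $a_{k-1}\leq b_{k-1}<b_k\leq a_k$. Equation~\eqref{three} and the monotonicity of $\Gamma$ then give $S(\sigma_{k-1}\|\sigma_k)\geq\Gamma(b_{k-1},b_k)$, which is trivial if $b_k=b_{k-1}$. We are led to the two-level minimum
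\begin{equation}
\Phi_N(\theta,L)=\min_{\theta=b_0\leq\dots\leq b_N=\theta+L}\;\sum_{k=1}^N\Gamma(b_{k-1},b_k).
\end{equation}
It is continuous and, by Eq.~\eqref{integral}, nondecreasing in $\theta$. We know from Sec.~\ref{sec2} that $\theta_0+\Lambda<\pi/2$. Letting $\theta\to\theta_0$, we thus obtain
\begin{equation}
\label{mainN}
\Sig_N\geq\Phi_N(\theta_0,\Lambda)\geq\Phi_N(0,\Lambda).
\end{equation}
The states $\gamma_{b_k}$ of Eq.~\eqref{family}, with minimizing angles $b_k$, give equality in the first bound. \emph{For every $H_0$, $\beta$ and $N$, the least entropy production needed to cover the length $\Lambda$ is therefore $\Phi_N(\theta_0,\Lambda)$.} It is reached by moving a single level.

An explicit bound follows from
\begin{equation}
\label{flat}
\Gamma(a,b)\geq a^2\ln(a^2/b^2)-a^2+b^2,\qquad a\leq b.
\end{equation}
Both sides vanish at $b=a$. Their derivatives with respect to $b$ are $(4/\sin2b)\int_a^b\td z\,\sin2z$ and $(4/b)\int_a^b\td z\,z$, and the first is the larger because $\sin(2z)/z$ decreases on $(0,\pi/2)$. Next, we have
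\begin{equation}
\min_{x\geq0}\left[\kappa x+x\ln(x/y)-x+y\right]=(1-e^{-\kappa})\,y,
\end{equation}
with the minimum at $x=e^{-\kappa}y$. By induction, the first $k$ terms of $\Phi_N(0,L)$ add up to at least $\kappa_kb_k^2$, where
\begin{equation}
\kappa_1=1,\qquad\kappa_{k+1}=1-e^{-\kappa_k}.
\end{equation}
Since $1/\kappa_{k+1}=\frac12+\frac12\coth(\kappa_k/2)$ and $1/z\leq\coth z\leq1/z+z/3$, the increment $1/\kappa_{k+1}-1/\kappa_k$ lies between $\frac12$ and $\frac12+\kappa_k/12$. The lower estimate gives $\kappa_k\leq2/(k+1)$. The upper one then gives $1/\kappa_N\leq(N+1)/2+\frac16\ln N$. As a result,
\begin{equation}
\label{horse}
\Sig_N\geq\kappa_N\Lambda^2\geq\frac{2\Lambda^2}{N+1+\frac13\ln N}.
\end{equation}

The constant $\kappa_N$ is optimal for each $N$. Indeed, Eq.~\eqref{flat} is an equality to leading order for small angles, so the choice $b_k^2=e^{-\kappa_k}b_{k+1}^2$, $1\leq k<N$, approaches the bound when first $\theta_0\to0$ and then $\Lambda\to0$. Since $\kappa_N<2/N$, the familiar expression $2\Lambda^2/N$ is not a valid lower bound at any finite $N$, and Eq.~\eqref{horse} is the inequality that replaces it. For any fixed pair of end points, equal steps along an almost shortest path bring $N\Sig_N$ arbitrarily close to $2\Lambda^2$ as $N\to\infty$, by Eq.~\eqref{local}. Equation~\eqref{horse} is thus asymptotically attained for every pair of states.

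\section{Spin in a rotated field}
\label{sec4}

As an example we take a spin $1/2$ with level splitting $2\eta/\beta$, whose field is suddenly rotated by an angle $0<\varphi<\pi$. The states $\rho$ and $\sigma$ have Bloch vectors of equal length $\tanh\eta$ that enclose the angle $\varphi$. Direct evaluation gives
\begin{subequations}
\begin{align}
\Sig&=2\eta\tanh\eta\,\sin^2(\varphi/2),\\
c&=2\eta\sin(\varphi/2),\\
1-F=\mc T^2&=\tanh^2\!\eta\,\sin^2(\varphi/2),\\
1-\tr{\sqrt\rho\sqrt\sigma}&=(1-\mathrm{sech}\,\eta)\sin^2(\varphi/2),
\end{align}
\end{subequations}
where $\mc T=\frac12\tr{|\rho-\sigma|}$ is the trace distance.

For a Bloch vector of length $\sin x$ and direction $\Omega$, the line element is $4\,\td\Lambda^2=\td x^2+w(x)\,\td\Omega^2$, with the increasing function $w(x)=\sin x\,\mathrm{artanh}(\sin x)$. Let $\sin x_0=\tanh\eta$. A path whose smallest radial coordinate is $x$ covers at least $2(x_0-x)$ radially and, if $x>0$, at least $\varphi$ in angle. Hence
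\begin{equation}
\Lambda^2\geq\min_{0\leq x\leq x_0}\left[(x_0-x)^2+\tfrac14w(x)\varphi^2\right].
\end{equation}
This provides an explicit value of $L$ in Eq.~\eqref{main} for any rotation angle. For $\varphi\to0$ at fixed temperature, we have $\Lambda^2\simeq\frac14\varphi^2\eta\tanh\eta$, so that $\Lambda^2/\mc L^2\to\eta/\tanh\eta$.

Table~\ref{tab} lists the fraction of $\Sig$ captured by each bound in this limit. For the earlier geometric bounds it falls off as $1/\eta$ at low temperature. The Kubo--Mori bound captures all of the entropy production at every temperature.

\begin{table}[h]
\caption{Ratio of each lower bound to $\Sig$ for the rotated spin, as $\varphi\to0$ at fixed $\eta$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ll}
Bound & Ratio\\
\hline
$s(2\mc L/\pi)$ \cite{def13} & $4\tanh\eta/(\pi^2\eta)$\\
$-\ln F$ \cite{aud14} & $\tanh\eta/(2\eta)$\\
$-2\ln\tr{\sqrt\rho\sqrt\sigma}$ \cite{aud14,car14} & $\tanh(\eta/2)/\eta$\\
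$s(\mc T)$ \cite{aud05,def13} & $\tanh\eta/\eta$\\
Eqs.~\eqref{main} and \eqref{simple} & $1$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Comparison with the Bures angle and the trace distance}

The function $s(x)=2x^2+O(x^4)$ of Ref.~\cite{def13} is the minimum over $x<r<1$ of the relative entropy of $(r-x,1-r+x)$ with respect to $(r,1-r)$. For $x\geq1/2$, the limit $r\to x$ gives $s(x)\leq-\ln(1-x)$, and convexity gives $\cos^2(\pi x/2)\leq1-x$. For $x\leq1/2$, the choice $r=(1+x)/2$ gives $s(x)\leq x\ln[(1+x)/(1-x)]\leq(2\ln3)x^2\leq(\pi x/2)^2$. In both cases $s(x)\leq-2\ln\cos(\pi x/2)$. Together with Eq.~\eqref{sandwich}, this yields, for every drive with $\rho\neq\sigma$,
\begin{equation}
\begin{split}
\Sig&\geq\Gamma(\theta_c,\theta_c+\Lambda)\geq\Gamma(\theta_0,\theta_0+\Lambda)\\
&>-2\ln\cos\Lambda\geq-2\ln\tr{\sqrt\rho\sqrt\sigma}\\
&\geq-\ln F\geq s(2\mc L/\pi).
\end{split}
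\end{equation}

The estimate $S\geq-2\ln f$ is also known, as a consequence of the Peierls--Bogoliubov inequality \cite{car14}. It is not a geometric bound, since the associated Hellinger-type expression violates the triangle inequality \cite{bha19}. Equation~\eqref{main} with $L=\arccos f$ strictly improves on it as well.

The bound $s(\mc T)$ uses different information, and we do not claim to exceed it for every pair of states. However, Eq.~\eqref{main} is an equality for all commuting two-level states and is exact to leading order near any equilibrium, so $s(\mc T)$ cannot do better in these cases. Table~\ref{tab} shows that $s(\mc T)$ can be smaller by an arbitrarily large factor. Where $\Lambda$ is hard to evaluate, any lower estimate of it, such as the Wigner--Yanase angle, may be inserted in Eqs.~\eqref{main}, \eqref{simple}, \eqref{main0} and \eqref{horse}.

\section{Conclusions}

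The Kubo--Mori length, known to govern dissipation close to equilibrium, also bounds it arbitrarily far from equilibrium. For a single unitary drive we obtained a Clausius inequality in which neither the function nor the distance can be enlarged. For $N$ quenches we found the exact minimum of the entropy production at given length, and an inequality with optimal constant that connects the single quench to the quasistatic limit. In both problems a system of any dimension, with any amount of coherence, dissipates at least as much as a classical two-level system that starts from the same smallest population and covers the same length.

\appendix

\section{Concavity and prolongation of shortest paths}
\label{appA}

We first show that
\begin{equation}
\label{concave}
\rho\mapsto\cos^2\Lambda(\omega,\rho)\quad\text{is concave on }\mc M .
\end{equation}
For positive definite $A,B$ of any trace, let $d^2(A,B)=\inf\frac14\int_0^1\td t\,\|\dot A_t\|_{A_t}^2$ over paths from $A$ to $B$. The map $(A,Y)\mapsto\|Y\|_A^2$ is jointly convex (Ref.~\cite{lie73}, Theorem 3) and homogeneous of degree one, hence subadditive. Adding paths shows that $d^2$ is subadditive too (compare Ref.~\cite{les99}).

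With $A=r^2\rho$ and $\rho\in\mc M$, the identity $J_\rho\rho=1$ gives $\frac14\|\dot A\|_A^2=\dot r^2+\frac14r^2\|\dot\rho\|_\rho^2$. It follows that
\begin{equation}
\label{cone}
d^2(p\,\omega,q\,\rho)=p+q-2\sqrt{pq}\,\cos\Lambda(\omega,\rho).
\end{equation}
Indeed, the plane curve with polar coordinates $(r_t,\Lambda(\omega,\rho_t))$ is no faster than the path $A_t$, which gives one inequality. For the other, let $(r_t,\rho_t)$ follow a straight segment in the plane, with the polar angle realized as arc length on an almost shortest path in $\mc M$. This is possible because $\Lambda<\pi/2$.

Now let $\rho=q_1\rho_1+q_2\rho_2$ be a convex combination, put $\Lambda_i=\Lambda(\omega,\rho_i)$, and split $\omega=p_1\omega+p_2\omega$. Subadditivity and Eq.~\eqref{cone} give $\cos\Lambda(\omega,\rho)\geq\sum_i\sqrt{p_iq_i}\cos\Lambda_i$. The choice $p_i\propto q_i\cos^2\Lambda_i$ proves Eq.~\eqref{concave}.

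We next record how to step toward a given state. Let $a=\Lambda(\omega,\rho)>0$ and let $\epsilon>0$ be small. On a path from $\rho$ to $\omega$ of length at most $a+\epsilon^2$, take a point $\rho+Y$ at distance $\epsilon$ from $\rho$. Then $\Lambda(\omega,\rho+Y)\leq a-\epsilon+\epsilon^2$, and so
\begin{equation}
\label{step}
\begin{split}
\|Y\|_\rho&=2\epsilon+o(\epsilon),\\
\cos^2\Lambda(\omega,\rho+Y)&\geq\cos^2a+\epsilon\sin2a-o(\epsilon).
\end{split}
\end{equation}
By concavity, $\cos^2\Lambda(\omega,\rho-Y)\leq\cos^2a-\epsilon\sin2a+o(\epsilon)$. Since $0<a<\pi/2$, the opposite step therefore satisfies
\begin{equation}
\label{away}
\begin{split}
\Lambda(\rho,\rho-Y)&=\epsilon+o(\epsilon),\\
\Lambda(\omega,\rho-Y)&\geq a+\epsilon-o(\epsilon).
\end{split}
\end{equation}

We can now prove Eq.~\eqref{prolong}. Let $B$ be the closed ball of radius $\theta<\theta_0$ around $\sigma_0$. For a unit vector $v$, the angle $\arcsin\sqrt{\langle v|\rho|v\rangle}$ differs between two states by at most $\mc L\leq\Lambda$. All states in $B$ thus have eigenvalues at least $\sin^2(\theta_0-\theta)$, and $B$ is compact. For $0<\lambda<1$, let $\omega_\lambda$ maximize $\Lambda(\omega,\sigma_N)-\lambda\Lambda(\omega,\sigma_0)$ over $\omega\in B$. The maximum is at least $\Lambda>0$, so $\omega_\lambda\neq\sigma_N$. If $\Lambda(\omega_\lambda,\sigma_0)<\theta$, a small step \eqref{away} from $\omega_\lambda$, away from $\sigma_N$, would stay in $B$ and gain at least $(1-\lambda)\epsilon-o(\epsilon)$. Hence $\Lambda(\omega_\lambda,\sigma_0)=\theta$ and $\Lambda(\omega_\lambda,\sigma_N)\geq\Lambda+\lambda\theta$. By the triangle inequality, any limit point for $\lambda\to1$ satisfies Eq.~\eqref{prolong}.

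\section{Proof of the inequality for three states}
\label{appB}

Fix $\omega\in\mc M$ and $\mu>0$. Put $u(\rho)=\cos^2\Lambda(\omega,\rho)\in(0,1]$ and
\begin{equation}
\label{V}
V(\sigma)=\sup_{\rho\in\mc M}\left[\mu\,u(\rho)-S(\rho\|\sigma)\right].
\end{equation}
Then $0<V\leq\mu$, and we may define $\vartheta(\sigma)\in[0,\pi/2)$ by
\begin{equation}
\label{theta}
e^{V}=1+(e^\mu-1)\cos^2\vartheta .
\end{equation}
We verify the hypotheses of Eq.~\eqref{descent}, taking for $R(\sigma)$ the maximizer in Eq.~\eqref{V} and
\begin{equation}
\label{g}
g=-\frac12\frac{\td V}{\td\vartheta}=\sqrt{(1-e^{-V})(e^{\mu-V}-1)} .
\end{equation}

\emph{The maximizer.} Suppose that a maximizing sequence $\rho_j$ converges to a singular state $\bar\rho$, and let $\bar\rho_\epsilon=(1-\epsilon)\bar\rho+\epsilon\sigma$. By Eq.~\eqref{concave}, replacing $\rho_j$ by $(1-\epsilon)\rho_j+\epsilon\sigma$ lowers $u$ by at most $\epsilon$. Since this cannot raise the bracket in Eq.~\eqref{V} above $V$, we must have $S(\bar\rho_\epsilon\|\sigma)-S(\bar\rho\|\sigma)\geq-\mu\epsilon$. However,
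\begin{equation}
\frac{\td}{\td\epsilon}S(\bar\rho_\epsilon\|\sigma)=\tr{(\sigma-\bar\rho)(\ln\bar\rho_\epsilon-\ln\sigma)}\to-\infty
\end{equation}
as $\epsilon\to0$, because $\tr{\sigma\ln\bar\rho_\epsilon}\to-\infty$ while $-\tr{\bar\rho\ln\bar\rho_\epsilon}\leq(\ln n)/(1-\epsilon)$. This is a contradiction. Every limit point of a maximizing sequence is thus a maximizer in $\mc M$. The bracket is strictly concave in $\rho$, so the maximizer $R(\sigma)$ is unique. If $\sigma_j\to\sigma$ in $\mc M$, then $S(\cdot\|\sigma_j)\to S(\cdot\|\sigma)$ uniformly, and $R(\sigma_j)$ is a maximizing sequence for $\sigma$. Hence $R$ is continuous.

\emph{Condition (i).} If $\vartheta(\sigma_j)\to0$, then $V(\sigma_j)\to\mu$. This forces $u(R(\sigma_j))\to1$ and $S(R(\sigma_j)\|\sigma_j)\to0$. The first limit gives $R(\sigma_j)\to\omega$, as $\mc L\leq\Lambda$. The second then gives $\sigma_j\to\omega$ by Pinsker's inequality.

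\emph{Condition (ii).} By maximality, $V(\sigma')-V(\sigma)$ lies between $\tr{R(\sigma)(\ln\sigma'-\ln\sigma)}$ and $\tr{R(\sigma')(\ln\sigma'-\ln\sigma)}$. Thus $V$ is continuously differentiable, with derivative $\tr{R(\sigma)J_\sigma Y}$ in the direction $Y$. For $Y=R(\sigma)-\sigma$ this equals $\chi^2$, and (ii) follows from Eq.~\eqref{g}.

\emph{Condition (iii).} Write $\rho=R(\sigma)$, $u=u(\rho)$ and $S=S(\rho\|\sigma)$, so that $V=\mu u-S$. Let $X$ be the variable \eqref{stahl} for the state $\rho$ and $K=\ln\rho-\ln\sigma-S$. Then $\E X=0$ and, by Eq.~\eqref{lieb},
\begin{equation}
\label{expX}
\E e^{-X}=e^{S},\qquad\E e^{X}\leq e^{-S}(1+\chi^2).
\end{equation}
If $u<1$, take the step \eqref{step} from $\rho$ toward $\omega$. The relative entropy changes by $\tr{KY}+O(\epsilon^2)$, and the Cauchy--Schwarz inequality gives $\tr{KY}\leq\|Y\|_\rho\sqrt{\E X^2}$. Since $\rho$ is the maximizer, the gain in $\mu u$ cannot exceed this change, that is, $\mu\sin2a\leq2\sqrt{\E X^2}$ with $\cos^2a=u$. Therefore
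\begin{equation}
\E X^2\geq\mu^2u(1-u),
\end{equation}
which is trivially true for $u=1$. The shifted variable $X'=X+\mu(u-\frac12)$ then satisfies $\E X'^2\geq\mu^2/4$. The function $z\mapsto\cosh\sqrt z$ is convex and increasing, so Jensen's inequality gives $\E\cosh X'\geq\cosh(\mu/2)$. Inserting Eq.~\eqref{expX}, we find
\begin{equation}
(1+\chi^2)\,e^{V-\mu/2}+e^{\mu/2-V}\geq e^{\mu/2}+e^{-\mu/2}.
\end{equation}
This rearranges to $\chi^2\geq(1-e^{-V})(e^{\mu-V}-1)=g^2$, which is (iii).

Equation~\eqref{descent} now gives $\cos^2\vartheta(\sigma)\leq u(\sigma)$. Take arbitrary $\rho,\sigma\in\mc M$, with $a=\Lambda(\omega,\rho)$ and $b=\Lambda(\omega,\sigma)$. Equations~\eqref{V} and \eqref{theta} yield, for every $\mu>0$,
\begin{equation}
S(\rho\|\sigma)\geq\mu\cos^2a-\ln\left[1+(e^\mu-1)\cos^2b\right].
\end{equation}
For $0<a<b$, the choice $e^\mu=\tan^2b/\tan^2a$ turns the right hand side into $\Gamma(a,b)$. For $a=0$ we let $\mu\to\infty$, and the case $a=b$ is trivial. This proves Eq.~\eqref{three}.

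\section{Infinite dimensional systems}
\label{appC}

The Kubo--Mori metric contracts under quantum channels \cite{pet96}. For faithful states of an infinite dimensional system, such as the driven oscillator of Ref.~\cite{def13}, we may therefore define $\Lambda(\rho,\sigma)$ as the supremum of $\Lambda(\mc E\rho,\mc E\sigma)$ over channels $\mc E$ with finite dimensional output. The images of faithful states have a common support, on which the angle is evaluated. For $n<\infty$ this agrees with the definition of Sec.~\ref{sec1}. We still have $\Lambda\geq\mc L$, since the Bures angle is a supremum over measurements with finitely many outcomes \cite{alb00}.

Apply the finite dimensional bounds to the images under $\mc E$, use the monotonicity of the relative entropy, and take the supremum. This shows that $\Sig\geq-2\ln\cos\Lambda$ and Eq.~\eqref{horse} remain valid without change.

\end{document}
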